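\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Bb}{\mathcal B_b(\mathbb R^d)}
\newcommand{\dif}{\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\begin{document}

\title{\bf A One-Jump Proof of Gradient Estimates for SDEs with
Multiplicative L\'evy Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the derivative formula and gradient estimates of
Wang, Xu and Zhang for SDEs with multiplicative subordinate Brownian noise.
Once the subordinator is fixed, each of its jumps yields an exact derivative
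formula for bounded measurable functions, by differentiation of one Gaussian
density. The desired formula is the sum of these identities, so it needs
neither Malliavin calculus nor an approximation of the equation. The gradient
estimates are also proved for subordinators with drift.
\end{abstract}

\section{Introduction}

We study the stochastic differential equation (SDE) on $\R^d$
\begin{equation}\label{sde}
\dif X_t=b_t(X_t)\,\dif t+\sigma_t(X_{t-})\,\dif W_{S_t},\qquad X_0=x.
\end{equation}
Here the vector $b_t(x)$ and the $d\times d$ matrix $\sigma_t(x)$ are
continuous in $(t,x)$, $W$ is a standard Brownian motion in $\R^d$, and
$$S_t=\kappa t+\sum_{s\le t}\Delta S_s,\qquad \kappa\ge0,$$
is a subordinator independent of $W$, with $\E e^{-uS_t}=e^{-tB(u)}$. The
problem is to differentiate
$$P_tf(x):=\E f(X_t(x))$$
when $f$ belongs only to the space $\Bb$ of bounded Borel functions.

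For additive $\alpha$-stable noise, Zhang \cite{Z} obtained a formula of
Bismut-Elworthy-Li type by conditioning on $S$. Wang, Xu and Zhang \cite{WXZ}
settled the multiplicative case, with an estimate that is sharp in small time
for stable noise. Multiplicative stable-like noise was later treated in
\cite{WXiZ} by Malliavin calculus with jumps. The coupling method of \cite{LW}
allows rougher coefficients and other L\'evy measures, but in the stable case
it loses a logarithm for $\alpha>1$ and gives H\"older estimates for
$\alpha\le1$. We work under the hypothesis of \cite{WXZ}.

\begin{enumerate}
\item[{\bf (A)}] The derivatives $\nabla b_t$ and $\nabla\sigma_t$ are locally
Lipschitz in $x$, uniformly in $t$, and are bounded on $[0,t_0]\times\R^d$ for
each $t_0>0$. There are $m\ge0$ and a positive increasing function $c_\cdot$
such that $\|\sigma_t^{-1}(x)\|\le c_t(1+|x|^m)$ for all $t,x$.
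\end{enumerate}

Let us first compare the original argument with ours. In \cite{WXZ}, a path
$\ell$ of $S$ is fixed and its small jumps are deleted. For the resulting
equation, a non-adapted Cameron-Martin direction is built recursively, the
Malliavin derivative along it is identified by induction on the jumps, and its
divergence is computed. The small jumps are then restored, which requires
convergence proofs for the solution, its derivative and each of the three terms
in the formula. A further step passes from smooth to measurable $f$.

Our observation is that the jumps need not be handled together. At a jump time
$s$ of $\ell$, the solution makes a non-degenerate Gaussian step.
Differentiating the density of this step gives, for the semigroup $P_t^\ell$
conditioned on $S=\ell$,
$$\Delta\ell_s\,\nabla_vP_t^\ell f=\E[f(X_t^\ell)\,\eta_s],\qquad f\in\Bb,$$
with an explicit weight $\eta_s$. This holds however many other jumps there
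are, since everything after $s$ is absorbed into a bounded measurable test
function. The same gradient appears for every $s$, so it only remains to add
these identities.

To state the result, let $\nabla_vX$ be the derivative process in the direction
$v$, that is, the solution of the linearization of \eqref{sde} starting from
$v$. Put
\begin{equation}\label{HA}
H_s:=\sigma_s^{-1}(X_{s-})\nabla_vX_{s-},\qquad
A_s:=\big(\sigma_s^{-1}\nabla_{\nabla_vX_{s-}}\sigma_s\big)(X_{s-}),
\end{equation}
and let $N(\dif s,\dif y)$ be the jump measure of $W_S$. Throughout, $\int_0^t$
means $\int_{(0,t]}$.

\begin{theorem}[{\cite[Theorem 1.1]{WXZ}}]\label{main}
Suppose that {\bf (A)} holds.
\begin{enumerate}
\item[{\rm (i)}] Let $\kappa=0$, $R>0$ and $\tau:=\inf\{s:S_s\ge R\}$. Whenever
$\E S_t^{-1/2}<\infty$ and $f\in\Bb$, the function $P_tf$ is differentiable,
and for $v\in\R^d$,
\begin{equation}\label{formula}
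\begin{split}
\nabla_vP_tf=\E\bigg[\frac{f(X_t)}{S_{t\wedge\tau}}\bigg(
&\int_0^{t\wedge\tau}\la H_s,\dif W_{S_s}\ra
-\int_0^{t\wedge\tau}\Tr A_s\,\dif S_s\\
&+\int_0^{t\wedge\tau}\!\!\int_{\R^d}\la A_sy,y\ra N(\dif s,\dif y)\bigg)\bigg].
\end{split}
\end{equation}
\item[{\rm (ii)}] Let $\kappa\ge0$, $p>1$ and $q:=p/(p-1)$. With a constant $C$
independent of $t>0$, $x\in\R^d$ and $f\in\Bb$,
\begin{equation}\label{grad}
|\nabla P_tf(x)|\le C(1+|x|^m)\big(P_t|f|^p(x)\big)^{1/p}
\Big(\E\big[S_{t\wedge1}^{-q/2}\vee1\big]\Big)^{1/q}.
\end{equation}
In particular, when $\liminf_{u\to\infty}u^{-\alpha/2}B(u)>0$ for some
$\alpha\in(0,2)$,
\begin{equation}\label{stable}
|\nabla P_tf(x)|\le\frac{C(1+|x|^m)}{(t\wedge1)^{1/\alpha}}
\big(P_t|f|^p(x)\big)^{1/p}.
\end{equation}
\end{enumerate}
\end{theorem}

\paragraph{Remark 1.1.} (1) The condition $\kappa=0$ is a standing convention
in \cite[Section 2]{WXZ}, where the paths of $S$ are taken to be pure jump.
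Without it, \eqref{formula} is false. Indeed, take $S_t=t$, $d=1$, $b=0$,
$\sigma(x)=2+\sin x$, $f=1$, $x=0$ and $v=1$. The left side vanishes, while for
$t<R$ the right side is $-t^{-1}\E\int_0^tA_s\,\dif s$, which tends to $-1/2$
as $t\downarrow0$. Part (ii) does survive a drift, and we prove it in that
generality. It includes the differentiability of $P_tf$ when the last
expectation in \eqref{grad} is finite, and is void otherwise.

(2) Conditioning on $S$ is taken from \cite{Z}. The stopping time $\tau$ and
the final averaging over $S$ follow \cite{WXZ}. The Gaussian density of one
jump also occurs in step (i) of the proof of \cite[Theorem 3.2]{WXZ}, but
serves there only to enlarge the class of test functions. Differentiating a
transition density is the classical likelihood ratio method. Chen and
Glasserman \cite{CG} recovered Malliavin weights for diffusions by averaging
such identities over the steps of an Euler scheme and passing to the limit.
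Averaging over time is already central in \cite{EL}; see \cite{FKL,Ni} for
related discrete-time arguments and \cite{B} for a density argument for linear
equations with subordinate noise. What we add is that, for a pure jump clock,
this averaging is exact for the original equation.

(3) We use three textbook results on semimartingales (see \cite{P}). An SDE
with Lipschitz coefficients has a unique solution, which is Markov when the
driver has independent increments. A local martingale $M$ with $M_0=0$
satisfies the Burkholder-Davis-Gundy inequality
$\E\sup_s|M_s|^q\le C_q\E[M]_\infty^{q/2}$ for $q\ge2$. The stochastic integral
of an adapted left-continuous process with right limits is the limit of its
left-point Riemann sums, locally uniformly in probability. No result of
\cite{WXZ} is used.

\medskip
Section 2 contains the moment bounds. The one-jump identity is proved and
summed in Section 3. In Section 4 we estimate $\nabla P_t^\ell f$ and average
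over the subordinator.

\section{Preliminaries}

A \emph{clock} is a deterministic non-decreasing c\`adl\`ag function $\ell$ on
$[0,\infty)$ with $\ell_0=0$. It is \emph{pure jump} if its continuous part
$\ell^c$ vanishes. Given a clock, let $Z_s:=W_{\ell_s}$, with its augmented
filtration $(\F_s)$. This is a square integrable martingale with independent
increments. It jumps only at the jump times of $\ell$, and $\Delta Z_s$ is a
centred Gaussian vector with covariance $\Delta\ell_s\,\mathrm{Id}$,
independent of $\F_{s-}$.

Let $X^\ell=X^\ell(x)$ and $\nabla_vX^\ell$ solve
\begin{align*}
X^\ell_s&=x+\int_0^sb_r(X^\ell_{r-})\,\dif r
+\int_0^s\sigma_r(X^\ell_{r-})\,\dif Z_r,\\
\nabla_vX^\ell_s&=v+\int_0^s\nabla_{\nabla_vX^\ell_{r-}}b_r(X^\ell_{r-})\,\dif r
+\int_0^s\nabla_{\nabla_vX^\ell_{r-}}\sigma_r(X^\ell_{r-})\,\dif Z_r,
\end{align*}
and set $P_t^\ell f(x):=\E f(X_t^\ell(x))$. Until the proof of Theorem
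\ref{main} we write $X$ for $X^\ell$, and define $H,A$ by \eqref{HA}. The
$L^q(\mathbb P)$-norm is denoted by $\|\cdot\|_q$.

For $q\ge2$ and a locally bounded predictable matrix-valued process $G$,
\begin{equation}\label{bdg}
\bigg\|\sup_s\Big|\int_0^sG_r\,\dif Z_r\Big|\bigg\|_q^2
\le C\int_0^\infty\|G_r\|_q^2\,\dif\ell_r.
\end{equation}
It is enough to check this for scalar $G$ and $Z$. The quadratic variation of
the integral is then $\int G_r^2\,\dif\ell^c_r+\sum_rG_r^2|\Delta Z_r|^2$, and
independence gives
$\|G_r^2|\Delta Z_r|^2\|_{q/2}=C\|G_r\|_q^2\Delta\ell_r$. So \eqref{bdg}
follows from the Burkholder-Davis-Gundy and Minkowski inequalities.

Fix $t,R>0$ and put
$$I:=\{s\in[0,t]:\ell_s\le R\},\qquad \mu(\dif s):=\dif s+\dif\ell_s,\qquad
Y^*:=\sup_{s\in I}|Y_s|.$$
Note that $\mu(I)\le t+R$. Constants $C$ may depend on $d$, the coefficients,
the exponents, $R$ and an upper bound for $t$, but not on $\ell,x,v$ or $f$.
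All our bounds on solutions come from the following form of Gronwall's lemma.

\begin{lemma}\label{gronwall}
Let $Y_s=y+\int_0^sF_r\,\dif r+\int_0^sG_r\,\dif Z_r$, where $F,G$ are locally
bounded and predictable. Suppose that $|F_r|+|G_r|\le K|Y_{r-}|+\rho_r$ on $I$
for a constant $K$ and a process $\rho\ge0$. Then for $q\ge2$, with $C$
depending also on $K$,
$$\|Y^*\|_q^2\le C\gamma,\qquad
\gamma:=|y|^2+\int_I\|\rho_r\|_q^2\,\mu(\dif r).$$
\end{lemma}

\begin{proof}
For $n>|y|$ let $\tau_n:=\inf\{s:|Y_s|>n\}$ and
$\psi(s):=\|Y_{s-}1_{\{s\le\tau_n\}}\|_q^2\le n^2$. Apply \eqref{bdg} to the
stochastic integral, and the Minkowski and Cauchy-Schwarz inequalities to the
drift. For every interval $I'\subset I$ containing $0$ this gives
\begin{equation}\label{loc}
\Big\|\sup_{s\in I'}|Y_{s\wedge\tau_n}|\Big\|_q^2
\le C\gamma+C\int_{I'}\psi\,\dif\mu.
\end{equation}
In particular, $\psi(s)\le C\gamma+C\int_{[0,s)}\psi\,\dif\mu$ for $s\in I$.
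The set $\{r_1<\dots<r_k\}\subset I^k$ has $\mu^{\otimes k}$-measure at most
$\mu(I)^k/k!$, so iteration yields $\psi\le C\gamma e^{C\mu(I)}$ on $I$. Insert
this in \eqref{loc} with $I'=I$ and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{flow}
For every $q\ge1$,
\begin{equation}\label{moments}
\|X^*\|_q\le C(1+|x|),\qquad \|(\nabla_vX)^*\|_q\le C|v|.
\end{equation}
If $s\in(0,t]$ and $\phi\in C^1(\R^d)$ has a gradient of polynomial growth,
then $\E\phi(X_{s-}(x))$ is differentiable in $x$, and
\begin{equation}\label{chain}
\nabla_v\E\phi(X_{s-})=\E\la\nabla\phi(X_{s-}),\nabla_vX_{s-}\ra.
\end{equation}
The same is true with $s$ in place of $s-$.
\end{lemma}

\begin{proof}
We may take $q\ge2$. Let $D:=X(x+v)-X(x)$. Apply Lemma \ref{gronwall} to $X$
with $\rho_r=|b_r(0)|+|\sigma_r(0)|$, and to $\nabla_vX$ and $D$ with $\rho=0$.
This gives \eqref{moments} and $\|D^*\|_q\le C|v|$.

For \eqref{chain}, choose $R>\ell_t$, so that $I=[0,t]$. Lemma \ref{gronwall}
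applies to $D-\nabla_vX$ with $y=0$ and $\rho_r=\omega_r|D_{r-}|$, where
$$\omega_r:=\sum_{h\in\{b,\sigma\}}\int_0^1
|\nabla h_r(X_{r-}+\theta D_{r-})-\nabla h_r(X_{r-})|\,\dif\theta.$$
The variables $\omega_r$ are uniformly bounded and tend to $0$ in probability
as $v\to0$. Since $\|\rho_r\|_2\le C|v|\,\|\omega_r\|_4$, dominated convergence
gives $\|(D-\nabla_vX)^*\|_2=o(|v|)$. Finally,
$$\phi(X_{s-}+D_{s-})-\phi(X_{s-})
=\Big\la\int_0^1\nabla\phi(X_{s-}+\theta D_{s-})\,\dif\theta,\;D_{s-}\Big\ra.$$
The integral is bounded in $L^4$ and tends to $\nabla\phi(X_{s-})$ in
probability, hence in $L^2$. Taking expectations proves \eqref{chain}, as
$\nabla_vX$ is linear in $v$. The argument for $X_s$ is identical.
\end{proof}

\section{Derivative formula for $P_t^\ell$}

The proof rests on the following identity.

\begin{lemma}\label{onejump}
Let $f\in\Bb$, and let $s\in(0,t]$ be a jump time of $\ell$. Then $P_t^\ell f$
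is differentiable, and
\begin{equation}\label{one}
\Delta\ell_s\,\nabla_vP_t^\ell f=\E[f(X_t)\,\eta_s],
\end{equation}
where
$$\eta_s:=\la H_s,\Delta Z_s\ra-\Delta\ell_s\Tr A_s
+\la A_s\Delta Z_s,\Delta Z_s\ra.$$
\end{lemma}

\begin{proof}
Write $a=\Delta\ell_s$, $\xi=\Delta Z_s$ and $\sigma=\sigma_s$. By the Markov
property, $\E[f(X_t)\,|\,\F_s]=g(X_s)$ for some $g\in\Bb$ that does not depend
on $x$. Moreover $X_s=X_{s-}+\sigma(X_{s-})\xi$, with $\xi$ independent of
$\F_{s-}$. Therefore
$$P_t^\ell f=\E\phi(X_{s-}),\qquad
\phi(y):=\E g(y+\sigma(y)\xi)=\int_{\R^d}g(z)k(y,z)\,\dif z,$$
where
$$k(y,z):=\frac{e^{-|\zeta|^2/(2a)}}{(2\pi a)^{d/2}|\det\sigma(y)|},\qquad
\zeta:=\sigma^{-1}(y)(z-y).$$
Differentiate in $y$ along $w\in\R^d$. With $H=\sigma^{-1}(y)w$ and
$A=(\sigma^{-1}\nabla_w\sigma)(y)$, we have $\nabla_w\zeta=-H-A\zeta$ and
$\nabla_w\log|\det\sigma|=\Tr A$. Hence
$$a\nabla_w\log k=\la H,\zeta\ra-a\Tr A+\la A\zeta,\zeta\ra.$$
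Both $k$ and $\nabla_yk$ have Gaussian decay in $z$, locally uniformly in $y$.
So $\phi\in C^1$, and
\begin{equation}\label{score}
a\nabla_w\phi(y)=\E\Big[g(y+\sigma(y)\xi)
\big(\la H,\xi\ra-a\Tr A+\la A\xi,\xi\ra\big)\Big].
\end{equation}
By {\bf (A)}, this gradient has polynomial growth. Now use \eqref{chain}, and
then \eqref{score} at $(y,w)=(X_{s-},\nabla_vX_{s-})$, a pair independent of
$\xi$. We get
$$a\nabla_vP_t^\ell f=\E[g(X_s)\,\eta_s]=\E[f(X_t)\,\eta_s],$$
because $\eta_s$ is $\F_s$-measurable and, by \eqref{moments} with $R>\ell_t$,
integrable.
\end{proof}

We next add these identities.

\begin{theorem}\label{sum}
Let $\ell$ be a pure jump clock with $\ell_t>0$. For $R>0$ put
$T:=t\wedge\inf\{s:\ell_s\ge R\}$ and
$$M^\ell:=\int_0^T\la H_s,\dif Z_s\ra-\int_0^T\Tr A_s\,\dif\ell_s
+\sum_{s\le T}\la A_s\Delta Z_s,\Delta Z_s\ra.$$
Then for $f\in\Bb$ the function $P_t^\ell f$ is differentiable, and for every
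$q\ge1$,
\begin{equation}\label{cond}
\nabla_vP_t^\ell f=\E\Big[f(X_t)\frac{M^\ell}{\ell_T}\Big],\qquad
\Big\|\frac{M^\ell}{\ell_T}\Big\|_q
\le\frac{C|v|(1+|x|^m)}{\sqrt{\ell_t\wedge1}}.
\end{equation}
\end{theorem}

\begin{proof}
We may take $q\ge2$. We have $[0,T)\subset I$, and $H_s,A_s$ involve only left
limits. Thus {\bf (A)}, \eqref{moments} and H\"older's inequality give
$$\|H_s\|_q+\|A_s\|_q\le C|v|(1+|x|^m),\qquad 0<s\le T,$$
whatever the size of the jump at $T$. For a Borel set $U\subset(0,T]$, let
$\ell(U):=\int_U\dif\ell$, and let $M(U)$ be $M^\ell$ with the integrals and
the sum restricted to $U$. Estimate the first term of $M(U)$ by \eqref{bdg},
and the other two by Minkowski's inequality and
$\|\la A_s\Delta Z_s,\Delta Z_s\ra\|_q\le C\|A_s\|_q\Delta\ell_s$. This gives
\begin{equation}\label{MU}
\|M(U)\|_q\le C|v|(1+|x|^m)\big(\sqrt{\ell(U)}+\ell(U)\big).
\end{equation}
Now $M(\cdot)$ is additive, $M(\{s\})=\eta_s$, and $\dif\ell$ is carried by the
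countably many jump times. Applying \eqref{MU} to complements of finite sets of
jump times, we see that $\sum_{s\le T}\eta_s$ converges to $M^\ell$ in $L^q$.
Also, by right-continuity,
$$\sum_{s\le T}\Delta\ell_s=\ell_T\ge\ell_t\wedge R>0.$$
Summing \eqref{one} over the jump times in $(0,T]$ therefore proves the
identity in \eqref{cond}. The bound follows from \eqref{MU} with $U=(0,T]$,
since $\ell_T^{-1/2}+1\le C(\ell_t\wedge1)^{-1/2}$.
\end{proof}

\section{Proof of Theorem 1.1}

We begin with the gradient estimate for a fixed clock. In the setting of
\cite{WXZ} only step (1) of its proof is needed. Steps (2) and (3) serve solely
to allow $\kappa>0$ in Theorem \ref{main}(ii).

\begin{theorem}\label{clock}
Let $p>1$ and $f\in\Bb$. For every clock with $\ell_t>0$, the function
$P_t^\ell f$ is differentiable, and
\begin{equation}\label{gradl}
|\nabla P_t^\ell f(x)|\le\frac{C(1+|x|^m)}{\sqrt{\ell_t\wedge1}}
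\big(P_t^\ell|f|^p(x)\big)^{1/p}.
\end{equation}
\end{theorem}

\begin{proof}
(1) For a pure jump clock, apply H\"older's inequality to \eqref{cond} with
$R=1$.

(2) For a general clock, let $t_k:=kt/n$ and define a pure jump clock by
$\ell^n:=\ell_{t_k}$ on $[t_k,t_{k+1})$. Then $\ell^n_t=\ell_t$. We claim that
$X^n:=X^{\ell^n}$ satisfies $X^n_t\to X_t$ in $L^2$. For $r\in(t_k,t_{k+1}]$
write $\underline r=t_k$ and $\bar r=t_{k+1}$. Between grid points $X^n$ solves
an ODE, so $X^n_{r-}$ and $X^n_{\bar r-}$ are $\F_{\underline r}$-measurable.
The process
$$V_s:=x+\int_0^sb_r(X^n_{r-})\,\dif r
+\int_0^s\sigma_{\bar r}(X^n_{\bar r-})\,\dif Z_r$$
agrees with $X^n$ at the grid points, and
$$V_{r-}-X^n_{r-}=\sigma_{\bar r}(X^n_{\bar r-})(Z_{r-}-Z_{\underline r}),\qquad
X^n_{\bar r-}-X^n_{r-}=\int_r^{\bar r}b_s(X^n_s)\,\dif s.$$
Take $R=\ell_t$. By \eqref{moments}, these two differences have $L^2$-norms
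$O((\ell_{r-}-\ell_{\underline r})^{1/2})$ and $O(1/n)$. Lemma \ref{gronwall}
applies to $V-X$ with
$$\rho_r=C|V_{r-}-X^n_{r-}|+C|X^n_{\bar r-}-X^n_{r-}|
+|(\sigma_{\bar r}-\sigma_r)(X_{r-})|.$$
Since $\underline r\to r$ strictly from the left and $\sigma$ is continuous
with linear growth, $\|\rho_r\|_2\to0$ boundedly on $(0,t]$. The claim follows.

(3) Write $Q=P_t^\ell$. Integrate \eqref{gradl} for $\ell^n$ along a segment
and let $n\to\infty$. For bounded continuous $f$ and $|v|\le1$ we obtain
$$|Qf(x+v)-Qf(x)|\le\Lambda|v|
\Big(\int_0^1Q|f|^p(x+\theta v)\,\dif\theta\Big)^{1/p},\qquad
\Lambda:=\frac{C(1+|x|^m)}{\sqrt{\ell_t\wedge1}},$$
where $C$ comes from step (1) and is independent of $\ell$. This inequality is
preserved by bounded pointwise limits in $f$, so it holds on $\Bb$. In
particular, $Q$ maps $\Bb$ into continuous functions. Thus $Q|f|^p$ is
continuous, and
\begin{equation}\label{lip}
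\limsup_{v\to0}\frac{|Qf(x+v)-Qf(x)|}{|v|}\le\Lambda\big(Q|f|^p(x)\big)^{1/p},
\qquad f\in\Bb.
\end{equation}
It remains to check differentiability at $x$. Choose $f_j\in C_c^\infty(\R^d)$
with $Q|f-f_j|^p(x)\to0$. Each $Qf_j$ is differentiable by Lemma \ref{flow}. By
\eqref{lip} for $f_i-f_j$, the vectors $\nabla Qf_j(x)$ converge. By
\eqref{lip} for $f-f_j$, their limit is the gradient of $Qf$ at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
From now on $X$ again denotes the solution of \eqref{sde}. Realize $(W,S)$ on a
product space and fix $x,v$. By {\bf (A)}, $\nabla b$ and $\nabla\sigma$ are
locally uniform limits of difference quotients, hence jointly continuous. All
our stochastic integrals are therefore almost sure limits of Riemann sums along
a subsequence. By Fubini's theorem and uniqueness, for almost every path $\ell$
of $S$, the sections at $\ell$ of $X$ and $\nabla_vX$ are $X^\ell$ and
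$\nabla_vX^\ell$. Likewise, when $\kappa=0$, the section of the parenthesis in
\eqref{formula} is $M^\ell$. In particular, $P_tf(x)=\E[P_t^Sf(x)]$ for every
$x$.

Suppose that $\E S_t^{-1/2}<\infty$. By Theorem \ref{clock}, $P_t^Sf$ is almost
surely differentiable everywhere. On each ball its gradient is bounded by a
constant times the integrable variable $(S_t\wedge1)^{-1/2}$. By the mean value
theorem and dominated convergence, $P_tf$ is differentiable and
\begin{equation}\label{average}
\nabla P_tf=\E[\nabla P_t^Sf].
\end{equation}

(i) Insert the identity \eqref{cond} in \eqref{average}. The bound in
\eqref{cond} with $q=1$ justifies Fubini's theorem, and we obtain
\eqref{formula}.

(ii) Assume that the last expectation in \eqref{grad} is finite. Then
$\E S_{t\wedge1}^{-1/2}<\infty$, since $q>1$. For $t\le1$, \eqref{average} and
\eqref{gradl} give
$$|\nabla P_tf(x)|\le C(1+|x|^m)\,
\E\Big[\big(P_t^S|f|^p(x)\big)^{1/p}(S_t\wedge1)^{-1/2}\Big],$$
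and \eqref{grad} follows from H\"older's inequality. For $t>1$, let $P_{1,t}$
be the transition operator from time $1$ to time $t$. Then
$P_tf=P_1(P_{1,t}f)$ and $P_1|P_{1,t}f|^p\le P_t|f|^p$, so the case $t=1$
applies.

Finally, the hypothesis of \eqref{stable} gives $c,c'>0$ with
$B(u)\ge cu^{\alpha/2}-c'$ for all $u\ge0$. Hence for $t\le1$,
$$\E S_t^{-q/2}=\frac1{\Gamma(q/2)}\int_0^\infty u^{q/2-1}e^{-tB(u)}\,\dif u
\le\frac{e^{c'}}{\Gamma(q/2)}\int_0^\infty u^{q/2-1}e^{-ctu^{\alpha/2}}\,\dif u.$$
By scaling, the right side is a constant multiple of $t^{-q/\alpha}$. Together
with \eqref{grad}, this proves \eqref{stable}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} A. Bondi, Smoothing effect and derivative formulas for
Ornstein-Uhlenbeck processes driven by subordinated cylindrical Brownian
noises, arXiv:2101.06493.

\bibitem{CG} N. Chen, P. Glasserman, Malliavin Greeks without Malliavin
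calculus, \emph{Stochastic Process. Appl.} 117 (2007), 1689--1723.

\bibitem{EL} K. D. Elworthy, X.-M. Li, Formulae for the derivatives of heat
semigroups, \emph{J. Funct. Anal.} 125 (1994), 252--286.

\bibitem{FKL} N. Frikha, A. Kohatsu-Higa, L. Li, Integration by parts formula
for killed processes: a point of view from approximation theory,
arXiv:1908.04550.

\bibitem{LW} M. Liang, J. Wang, Gradient estimates and ergodicity for SDEs
driven by multiplicative L\'evy noises via coupling, arXiv:1801.05936.

\bibitem{Ni} A. Ni, Path-kernel method for differentiating unstable diffusions,
arXiv:2503.00718.

\bibitem{P} P. Protter, \emph{Stochastic Integration and Differential
Equations}, 2nd ed., Springer, 2004.

\bibitem{WXZ} F.-Y. Wang, L. Xu, X. Zhang, Gradient estimates for SDEs driven
by multiplicative L\'evy noise, \emph{J. Funct. Anal.} 269 (2015), 3195--3219;
arXiv:1301.4528.

\bibitem{WXiZ} L. Wang, L. Xie, X. Zhang, Derivative formulae for SDEs driven
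by multiplicative $\alpha$-stable-like processes, \emph{Stochastic Process.
Appl.} 125 (2015), 867--885.

\bibitem{Z} X. Zhang, Derivative formulas and gradient estimates for SDEs
driven by $\alpha$-stable processes, \emph{Stochastic Process. Appl.} 123
(2013), 1213--1228; arXiv:1204.2630.

\end{thebibliography}

\end{document}
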